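\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Zhu}{\operatorname{Zhu}}
\newcommand{\vac}{|0\rangle}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gH}[1]{#1_{g,H}}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title[The PBW theorem for twisted Zhu algebras]{A short proof of the PBW theorem\\ for twisted Zhu algebras}
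\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genra, extending a theorem of De Sole and Kac, showed that the $(g,H)$-twisted Zhu algebra of a freely generated pregraded vertex superalgebra has a PBW basis and is the universal enveloping algebra of a non-linear Lie superalgebra. We give a short, self-contained proof under the same hypotheses. It rests on one two-parameter form of the Borcherds identity and on a suitable ordering of monomials, and it treats all $g$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Consider a vertex superalgebra $V$ with a Hamiltonian operator $H$ having real eigenvalues, and a diagonalizable automorphism $g$ that commutes with $H$ and has its eigenvalues on the unit circle. Put $\theta_H=\mathrm{e}^{2\pi\sqrt{-1}H}$, and write $\gH{V}$ for the fixed space of $g\circ\theta_H^{-1}$. To these data one attaches an associative superalgebra
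\[
\gH{\Zhu}V=\gH{V}/\gH{J},
\]
the \textit{$(g,H)$-twisted Zhu algebra}, whose simple modules parametrize the simple lower-bounded $g$-twisted $V$-modules \cite{Zhu,DLM,DK}. The subspace $\gH{J}$ and the product are recalled in Section \ref{sec:def}. We write $\tau\colon\gH{V}\to\gH{\Zhu}V$ for the quotient map and $\Delta_a$ for the $H$-eigenvalue of $a$.
\smallskip

Assume now that $V$ is pregraded and freely generated by vectors $e_\alpha$, indexed by an ordered set $I$, each homogeneous for $g$, $H$ and the parity (see Section \ref{sec:pregraded}). Put
\begin{gather*}
I_0=\{\alpha\in I\mid e_\alpha\in\gH{V}\},\qquad
\gH{\fv}=\Span_\C\{e_\alpha\mid\alpha\in I_0\},\\
\gH{\Zhu}R=\tau\bigl(\C[\partial]\,\gH{\fv}\bigr).
\end{gather*}

\begin{thmA}[Theorem \ref{thm:main}]
The ordered monomials in the $\tau(e_\alpha)$, $\alpha\in I_0$, form a basis of $\gH{\Zhu}V$. The space $\gH{\Zhu}R=\tau(\gH{\fv})\simeq\gH{\fv}$ is a non-linear Lie superalgebra, and
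\[
\gH{\Zhu}V\simeq U(\gH{\Zhu}R).
\]
Thus $\gH{\Zhu}V$ is presented by the generators $\tau(\gH{\fv})$ and the relations
\begin{equation}\label{eq:rel}
[\tau(a),\tau(b)]=\sum_{j\geq0}\binom{\Delta_a-1}{j}\tau(a_{(j)}b)
\end{equation}
for homogeneous $a,b\in\gH{\fv}$.
\end{thmA}

Theorem A is due to De Sole and Kac \cite[Theorem 3.25]{DK} for $g=\theta_H$ and to Genra \cite[Theorem A]{Gen} in general. Only the proof given here is new. The proof in \cite{Gen} develops a calculus for the non-associative products $*_n$ and compares three filtered spaces of relations. It separates cases according to which factors lie in $\gH{V}$, and relies on the arguments of \cite{DK} when all of them do.

We work with operators instead of products. Set
\[
a\op{r,s}=\Res_z\frac{(1+z)^{\Delta_a+r-1}}{z^{r+s}}\,Y(a,z),
\]
and call this operator \textit{positive} if $r,s>0$. The automorphism $g$ only prescribes the classes of $r$ and $s$ modulo $\Z$. If $O$ is the sum of the images of the positive operators, then $\gH{J}=O\cap\gH{V}$, and the positive operators span a Lie superalgebra. So we can imitate the classical way of finding a basis of $U(\mathfrak{g})/\mathfrak{a}U(\mathfrak{g})$ for a Lie subalgebra $\mathfrak{a}\subset\mathfrak{g}$: choose a PBW basis of $V$ in which the positive operators stand on the left, and show that $O$ is spanned by the basis vectors that begin with one. This takes two lemmas, Lemmas \ref{lem:generators} and \ref{lem:order}. They come from the cases $n<0$ and $n=0$ of the single identity \eqref{eq:key}. We quote nothing beyond the basic identities of vertex superalgebras; even the associativity of $\gH{\Zhu}V$ is proved on the way.
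\smallskip

Several ingredients have earlier sources. Residues of the above shape go back to \cite{Zhu,DLM}, and $a\op{1,0}$, $a\op{0,1}$ are the left and right actions of Frenkel and Zhu \cite{FZ}. The view of the untwisted Zhu algebra as a space of coinvariants for the points $0,-1,\infty$ is found in \cite[Appendix A.2]{NT}. For another short proof of associativity, see \cite{EH}. The plan of spanning the relations by part of a basis of $V$, by induction on the degree in which they are written, is that of \cite{DK,Gen}. A similar filtration is used by Song and Zeng \cite{SZ} to compare the untwisted Zhu algebra of a classically free vertex algebra with its $C_2$-algebra. Rewriting the modes of a composite field through those of its factors is standard in the study of spanning sets, see e.g.\ \cite{GN}, and see \cite{VW} for generators of the relations of higher level Zhu algebras. Untwisted PBW bases for $C_1$-cofinite vertex algebras with non-degenerate relations are obtained from the diamond lemma in \cite{DJZ}.
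\smallskip

Here is the plan of the paper. Section \ref{sec:prelim} recalls pregraded vertex superalgebras and non-linear Lie superalgebras, with proofs of the elementary facts that we need. Section \ref{sec:zhu} introduces the operators $a\op{r,s}$ and describes $\gH{\Zhu}V$ in terms of them. Section \ref{sec:main} proves Theorem A.

\section{Non-linear superalgebras}\label{sec:prelim}

We work over $\C$. For $a,b$ of pure parity, put $p(a,b)=(-1)^{p(a)p(b)}$. Brackets in associative superalgebras are supercommutators. In \cite{Gen}, degrees are positive elements of a discrete subgroup of $\R$. Such a group is cyclic, so after rescaling we take degrees to be positive integers.

\subsection{Pregraded vertex superalgebras}\label{sec:pregraded}

Let $V$ be a vertex superalgebra with fields $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$, vacuum $\vac$ and translation operator $\partial a=a_{(-2)}\vac$. We use the identities
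\[
Y(\vac,z)=\id,\qquad Y(a,z)\vac\in a+zV[[z]],\qquad Y(\partial a,z)=\partial_zY(a,z),
\]
and the Borcherds identity \cite{Kac}: for $k,m,n\in\Z$,
\begin{multline}\label{eq:Bor}
\sum_{j\geq0}\binom{m}{j}(a_{(n+j)}b)_{(m+k-j)}\\
=\sum_{j\geq0}(-1)^j\binom{n}{j}\Bigl(a_{(m+n-j)}b_{(k+j)}-(-1)^np(a,b)\,b_{(k+n-j)}a_{(m+j)}\Bigr).
\end{multline}
The case $n=0$ is the \textit{commutator formula}, and the case $m=0$ is the \textit{iterate formula}.

Let $\{e_\alpha\}_{\alpha\in I}$ be vectors of pure parity with degrees $\zeta_\alpha\in\Z_{>0}$, where $I$ is totally ordered and possibly infinite. For $i=(k,\alpha)$ in $\II=\Z_{\geq0}\times I$, put
\[
x_i=(e_\alpha)_{(-k-1)},\qquad \zeta_i=\zeta_\alpha,
\]
and give $i$ the parity of $e_\alpha$. A word $w=(i_1,\dots,i_t)$ in $\II$, $t\geq0$, and the corresponding \textit{monomial} $x_{i_1}\cdots x_{i_t}\vac$ have \textit{degree} $\zeta_{i_1}+\dots+\zeta_{i_t}$. Given a total order on $\II$, they are called \textit{ordered} if $i_1\leq\dots\leq i_t$ and no odd index is repeated. Let $V_\zeta$ be the span of all monomials of degree at most $\zeta$, so that $V_\zeta=0$ for $\zeta<0$.

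Following \cite{DK05}, we say that $V$ is \textit{freely generated} by the $e_\alpha$ if the ordered monomials for the lexicographic order (compare $\alpha$ first, then $k$) form a basis of $V$. It is moreover \textit{pregraded} if
\begin{equation}\label{eq:pregraded}
(e_\alpha)_{(j)}e_\beta\in V_{\zeta_\alpha+\zeta_\beta-1},\qquad \alpha,\beta\in I,\ j\geq0.
\end{equation}
We assume both conditions in the rest of this subsection.

\begin{lemma}[{cf.\ \cite[Lemma 6.5]{DK05}}]\label{lem:filt}
Let $a\in V_\zeta$ and $b\in V_\eta$. Then $a_{(n)}b$ lies in $V_{\zeta+\eta}$ for all $n$, and in $V_{\zeta+\eta-1}$ for $n\geq0$.
\end{lemma}

\begin{proof}
We use induction on $N=\zeta+\eta$, and may take $a,b$ to be monomials of degrees $\zeta,\eta$. The case $a=\vac$ is clear.

First let $a=e_\alpha$ and $n\geq0$. If $b=\vac$, then $a_{(n)}b=0$. Otherwise $b=x_ib'$ with $i=(k,\beta)$, and
\[
a_{(n)}b=\pm x_i\,a_{(n)}b'+\sum_{j\geq0}\binom{n}{j}(a_{(j)}e_\beta)_{(n-k-1-j)}b'.
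\]
This lies in $V_{N-1}$ by \eqref{eq:pregraded} and induction.

In general $a=e_{(m)}a'$ with $e=e_\alpha$ and $m<0$. By the iterate formula, $a_{(n)}b$ is a linear combination of the vectors $e_{(m-j)}a'_{(n+j)}b$ and $a'_{(m+n-j)}e_{(j)}b$, $j\geq0$. The former lie in the required space by induction, since $e_{(m-j)}$ is one of the $x_i$. For the latter, $e_{(j)}b\in V_{\zeta_\alpha+\eta-1}$ by the previous paragraph, so they lie in $V_{N-1}$ by induction.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 3.18]{DK}}]\label{lem:basis}
Choose any total order on $\II$, and for each $i=(k,\alpha)$ any operator of the form
\[
X_i=x_i+\sum_{j\geq1}c_{i,j}\,(e_\alpha)_{(j-k-1)},\qquad c_{i,j}\in\C.
\]
For a word $w=(i_1,\dots,i_t)$, put $v_w=X_{i_1}\cdots X_{i_t}\vac$.
\begin{enumerate}
\item The $v_w$ with $w$ ordered of degree at most $\zeta$ form a basis of $V_\zeta$.
\item Let $w$ have degree $\zeta$. Modulo $V_{\zeta-1}$, we have $v_w\equiv0$ if $w$ repeats an odd index, and otherwise $v_w\equiv\pm v_u$, where $u$ is the ordered rearrangement of $w$.
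\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:filt}, $(e_\alpha)_{(n)}$ induces an operator of degree $\zeta_\alpha$ on $\gr V=\bigoplus_\zeta V_\zeta/V_{\zeta-1}$, which is zero for $n\geq0$. These operators supercommute, by the commutator formula and Lemma \ref{lem:filt}. So $\gr V$ is a graded module, generated by $\vac$, over the free supercommutative algebra $S$ on variables $\bar x_i$, $i\in\II$. In particular, the lexicographically ordered monomials of degree at most $\zeta$ span $V_\zeta$. They are linearly independent by assumption, so $S\to\gr V$ is bijective.

Now $X_i$ acts on $\gr V\simeq S$ as multiplication by $\bar x_{(k,\alpha)}+\sum_{j=1}^kc_{i,j}\bar x_{(k-j,\alpha)}$. These elements arise from the $\bar x_i$ by a unitriangular substitution, so they also generate $S$ freely. Both assertions follow.
\end{proof}

\subsection{Non-linear Lie superalgebras}

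Let $\fu$ be a $\Z_{>0}$-graded superspace, $T$ its tensor algebra, and $T_\zeta$ the span of the tensors of degree at most $\zeta$. Given an even linear map $[\ ,\ ]\colon\fu\otimes\fu\to T$, extend $[a,\cdot\,]$ and $[\,\cdot,a]$, $a\in\fu$, to $T$ by the Leibniz rule. Let $M_\zeta$ be the span of the elements
\[
A\otimes\bigl(a\otimes b-p(a,b)\,b\otimes a-[a,b]\bigr)\otimes B,
\]
where $a,b\in\fu$ and $A,B\in T$ have degrees adding up to at most $\zeta$. As in \cite[Section 3]{DK}, $\fu$ is a \textit{non-linear Lie superalgebra} if, for $a,b,c\in\fu$ of degrees $\zeta_1,\zeta_2,\zeta_3$,
\begin{gather}
[a,b]=-p(a,b)[b,a]\in T_{\zeta_1+\zeta_2-1},\label{eq:skew}\\
[a,[b,c]]-[[a,b],c]-p(a,b)[b,[a,c]]\in M_{\zeta_1+\zeta_2+\zeta_3-1}.\label{eq:Jacobi}
\end{gather}
Its \textit{universal enveloping algebra} is $U(\fu)=T/\sum_\zeta M_\zeta$.

\begin{lemma}[{cf.\ \cite[Theorem 3.6]{DK}}]\label{lem:univ}
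Let $U$ be an associative superalgebra, and $\{u_\alpha\}$ a totally ordered family of elements of pure parity with degrees $\zeta_\alpha\in\Z_{>0}$. Suppose that the ordered monomials in the $u_\alpha$ form a basis of $U$, and that each $[u_\alpha,u_\beta]$ is a linear combination of ordered monomials of degree less than $\zeta_\alpha+\zeta_\beta$. Let $\fu=\Span_\C\{u_\alpha\}$, and let $\rho\colon U\to T$ send each ordered monomial to the corresponding tensor. Then the bracket $a\otimes b\mapsto\rho(ab-p(a,b)ba)$ makes $\fu$ a non-linear Lie superalgebra, and $U(\fu)\simeq U$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:skew} is clear. The multiplication map $\pi\colon T\to U$ satisfies $\pi\rho=\id$ and $\pi(M_\zeta)=0$. Modulo $M_\zeta+T_{\zeta-1}$, adjacent factors in a tensor of degree $\zeta$ supercommute. Hence $T_\zeta\subset\rho(U)+M_\zeta$ by induction on $\zeta$, and therefore
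\[
T_\zeta\cap\Ker\pi=M_\zeta.
\]
This gives $T/\sum_\zeta M_\zeta\simeq U$. It also gives \eqref{eq:Jacobi}, because the left-hand side of \eqref{eq:Jacobi} lies in $T_{\zeta_1+\zeta_2+\zeta_3-1}$, and $\pi$ kills it by the Jacobi identity in $U$.
\end{proof}

\section{Twisted Zhu algebras}\label{sec:zhu}

In this section $V$ is any vertex superalgebra. Let $H$ be a Hamiltonian operator with real eigenvalues; thus $H$ is even and diagonalizable, and $[H,Y(a,z)]=z\partial_zY(a,z)+Y(Ha,z)$. Let $g$ be a diagonalizable automorphism that commutes with $H$ and has its eigenvalues on the unit circle.

\subsection{Definitions}\label{sec:def}

A vector $a$ is \textit{homogeneous} if it has pure parity and is an eigenvector of $g$ and $H$. We then define $\Delta_a\in\R$ and $\epsilon_a\in(-1,0]$ by
\[
Ha=\Delta_aa,\qquad (g\circ\theta_H^{-1})a=\mathrm{e}^{2\pi\sqrt{-1}\epsilon_a}a.
\]
The vacuum has $\Delta=\epsilon=0$. If $a,b$ are homogeneous, so is $a_{(n)}b$, with $\Delta=\Delta_a+\Delta_b-n-1$ and $\epsilon\equiv\epsilon_a+\epsilon_b$ modulo $\Z$. Expanding all powers of $1+z$ in $\C[[z]]$, put
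\[
a*_nb=\Res_z z^n(1+z)^{\Delta_a+\epsilon_a}Y(a,z)b,\qquad a*b=a*_{-1}b.
\]
The space $\gH{V}$ is spanned by the $a$ with $\epsilon_a=0$, and
\[
\gH{J}=\Span_\C\{a*_{-2}b\mid\epsilon_a=\epsilon_b=0\}+\Span_\C\{a*_{-1}b\mid\epsilon_a+\epsilon_b=-1\}.
\]
By definition, $\gH{\Zhu}V$ is $\gH{V}/\gH{J}$ with the product induced by $*$.

\subsection{The operators $a\op{r,s}$}

For homogeneous $a$, put
\[
a\op{r,s}=\Res_z\frac{(1+z)^{\Delta_a+r-1}}{z^{r+s}}\,Y(a,z),
\qquad r\in\epsilon_a+\Z,\quad s\in-\epsilon_a+\Z.
\]
We call $a\op{r,s}$ \textit{positive} if $r>0$ and $s>0$. Note that
\begin{equation}\label{eq:star}
a*_{-k-1}b=a\op{1+\epsilon_a,\,k-\epsilon_a}\,b.
\end{equation}

\begin{proposition}\label{prop:key}
For any two operators $a\op{r,s}$, $b\op{r',s'}$ and any $n\in\Z$,
\begin{equation}\label{eq:key}
\begin{split}
&\sum_{j,l\geq0}\binom{\Delta_a+r-1}{j}\binom{-r-s}{l}(a_{(n+j+l)}b)\op{r+r'+n+l,\ s+s'-n}\\
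&\quad=\sum_{j\geq0}(-1)^j\binom{n}{j}\Bigl(a\op{r,s-n+j}\,b\op{r',s'-j}\\
&\hspace{40mm}-(-1)^np(a,b)\,b\op{r',s'-n+j}\,a\op{r,s-j}\Bigr).
\end{split}
\end{equation}
Only finitely many terms act non-trivially on a given vector.
\end{proposition}

\begin{proof}
For $f\in\C((z))$ write $a[f]=\Res_zf(z)Y(a,z)$. For $f=z^m$ and $h=z^k$, the Borcherds identity \eqref{eq:Bor} reads
\begin{multline*}
\sum_{d\geq0}(a_{(n+d)}b)\bigl[h\,\partial_z^df/d!\bigr]\\
=\sum_{j\geq0}(-1)^j\binom{n}{j}\Bigl(a[z^{n-j}f]\,b[z^jh]-(-1)^np(a,b)\,b[z^{n-j}h]\,a[z^jf]\Bigr).
\end{multline*}
This extends bilinearly to all $f,h\in\C((z))$. Indeed, fix a vector and a bound on the pole orders of $f$ and $h$. Since any vector is killed by all sufficiently high modes of a given field, only finitely many $d$ and $j$, and then only finitely many coefficients of $f$ and $h$, contribute.

Take $f=(1+z)^{\Delta_a+r-1}z^{-r-s}$ and $h=(1+z)^{\Delta_b+r'-1}z^{-r'-s'}$. The right-hand side becomes that of \eqref{eq:key}. On the left, the Leibniz rule gives
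\[
h\,\frac{\partial_z^df}{d!}=\sum_{j+l=d}\binom{\Delta_a+r-1}{j}\binom{-r-s}{l}
\frac{(1+z)^{\Delta_a+\Delta_b+r+r'-j-2}}{z^{r+r'+s+s'+l}}.
\]
The exponent of $1+z$ equals $\Delta_c+(r+r'+n+l)-1$ for $c=a_{(n+d)}b$, as required.
\end{proof}

The case $n=0$ gives the following.

\begin{corollary}\label{cor:comm}
If $r+r'>0$ and $s+s'>0$, then $[a\op{r,s},b\op{r',s'}]$ is a finite linear combination of positive operators attached to the vectors $a_{(j)}b$, $j\geq0$. \qed
\end{corollary}

\subsection{The relations and the product}

Let $O\subset V$ be the sum of the images of all positive operators.

\begin{lemma}\label{lem:O}
$\gH{J}=O\cap\gH{V}$.
\end{lemma}

\begin{proof}
The identity $(1+z)-1=z$ and an integration by parts give, respectively,
\begin{align}
a\op{r+1,s}-a\op{r,s+1}&=a\op{r,s},\label{eq:Pascal}\\
(r+s)\,a\op{r+1,s}&=(\partial a)\op{r,s}+(\Delta_a+r)\,a\op{r,s}.\notag
\end{align}
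So for $r,s>0$, both $a\op{r+1,s}$ and $a\op{r,s+1}$ are linear combinations of $a\op{r,s}$ and $(\partial a)\op{r,s}$. Hence $O$ is spanned by the vectors $a\op{r,s}b$ with $a,b$ homogeneous and $r,s\in(0,1]$. By \eqref{eq:star}, such a vector is $a*_{-2}b$ if $\epsilon_a=0$, and $a*_{-1}b$ otherwise. It lies in the eigenspace of $g\circ\theta_H^{-1}$ for $\mathrm{e}^{2\pi\sqrt{-1}(\epsilon_a+\epsilon_b)}$. Those with $\epsilon_a+\epsilon_b\in\Z$ therefore span $O\cap\gH{V}$, and they are the vectors defining $\gH{J}$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem 2.13]{DK}}]\label{prop:algebra}
The product $*$ makes $\gH{\Zhu}V$ an associative superalgebra with unit $\tau(\vac)$, and \eqref{eq:rel} holds for all homogeneous $a,b\in\gH{V}$.
\end{proposition}

\begin{proof}
For $a\in\gH{V}$, put $\sL_a=a\op{1,0}$ and $\sR_a=a\op{0,1}$, extended linearly in $a$. These operators preserve $\gH{V}$, and $\sL_ab=a*b$, $\sL_a\vac=\sR_a\vac=a$, $\sL_{\vac}=\id$. By Corollary \ref{cor:comm}, they preserve $O$, and $[\sL_a,\sR_b]V\subset O$. So by Lemma \ref{lem:O} they act on $\gH{V}/\gH{J}$, where each $\sL_a$ supercommutes with each $\sR_b$. Modulo $\gH{J}$ we obtain
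\[
a*b=\sL_a\sR_b\vac\equiv p(a,b)\,\sR_ba.
\]
Thus $*$ descends to the quotient in both arguments, and
\[
a*(b*c)\equiv p(b,c)\,\sL_a\sR_cb\equiv p(b,c)p(a,c)\,\sR_c\sL_ab\equiv(a*b)*c.
\]
Finally, $a*b-p(a,b)\,b*a\equiv(\sL_a-\sR_a)b=a\op{0,0}b$ by \eqref{eq:Pascal}, which is \eqref{eq:rel}.
\end{proof}

\section{The structure theorem}\label{sec:main}

Let $V$, $g$ and $H$ be as in Section \ref{sec:zhu}. Assume that $V$ is pregraded and freely generated by homogeneous vectors $e_\alpha$, $\alpha\in I$. Write $\epsilon_\alpha=\epsilon_{e_\alpha}$, so that $I_0=\{\alpha\mid\epsilon_\alpha=0\}$. For $i=(k,\alpha)\in\II$, put
\[
X_i=e_\alpha\op{1+\epsilon_\alpha,\,k-\epsilon_\alpha}
=\sum_{j\geq0}\binom{\Delta_{e_\alpha}+\epsilon_\alpha}{j}(e_\alpha)_{(j-k-1)}.
\]
Call $i$ \textit{positive} if $k>\epsilon_\alpha$, that is, if $X_i$ is a positive operator. The remaining indices are the $(0,\alpha)$ with $\alpha\in I_0$. Order $\II$ by placing all positive indices before the remaining ones, keeping the lexicographic order within each of the two parts. Lemma \ref{lem:basis} gives a basis $\{v_w\mid w\text{ ordered}\}$ of $V$. Let
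\[
W=\Span_\C\{v_w\mid w\text{ is ordered and begins with a positive index}\}.
\]
Clearly $W\subset O$. To prove equality, filter $O$ by
\[
O_N=\Span_\C\{a\op{r,s}v\mid r,s>0,\ a\in V_\zeta\text{ homogeneous},\ v\in V_\eta,\ \zeta+\eta\leq N\}.
\]
Then $O_{-1}=0$ and $O=\bigcup_NO_N$.

\begin{lemma}\label{lem:generators}
$O_N\subset O_{N-1}+\sum_{i\ \mathrm{positive}}X_iV_{N-\zeta_i}$.
\end{lemma}

\begin{proof}
Call the right-hand side $P$. Monomials are homogeneous, so it suffices to show that $c\op{r_0,s_0}v\in P$ whenever $c=x_{(k_1,\alpha_1)}\cdots x_{(k_t,\alpha_t)}\vac$ is a monomial of some degree $\zeta$, $v\in V_{N-\zeta}$ and $r_0,s_0>0$. We use induction on the \textit{size} $(k_1+1)+\dots+(k_t+1)$ of $c$.

If $c=\vac$, then $r_0,s_0$ are positive integers and $c\op{r_0,s_0}=\binom{r_0-1}{r_0+s_0-1}\id=0$.

Otherwise $c=a_{(n)}b$, where $a=e_\alpha$, $n\leq-1$, and $b$ is a monomial of smaller size and of degree $\zeta-\zeta_\alpha$. Apply \eqref{eq:key} to $v$, with the parameters determined by
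\[
r=1+\epsilon_\alpha,\qquad s\in(-\epsilon_\alpha+\Z)\cap(-1,0],\qquad r'=r_0-n-r,\qquad s'=s_0+n-s.
\]
The term $j=l=0$ on the left is $c\op{r_0,s_0}v$. All other terms are of the following three kinds, and each lies in $P$.
\begin{enumerate}
\item The other terms on the left are multiples of $(a_{(m)}b)\op{r_0+l,s_0}v$ with $m>n$. If $m<0$, then $a_{(m)}b$ is a monomial of degree $\zeta$ and smaller size, and induction applies. If $m\geq0$, then $a_{(m)}b\in V_{\zeta-1}$ by Lemma \ref{lem:filt}, and the term lies in $O_{N-1}$.
\item In $a\op{r,s-n+j}\,b\op{r',s'-j}v$ we have $s-n+j\geq s+1>0$, so the left factor is $X_i$ for a positive index $i=(k,\alpha)$. It is applied to a vector of $V_{N-\zeta_\alpha}$, by Lemma \ref{lem:filt}.
\item In $b\op{r',s'-n+j}\,a\op{r,s-j}v$ we have $r'\geq r_0$ and $s'-n+j\geq s_0$, so the left factor is positive. It is applied to a vector of $V_{N-(\zeta-\zeta_\alpha)}$, and induction applies to $b$.\qedhere
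\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:order}
$X_iV_{N-\zeta_i}\subset W+O_{N-1}$ for every positive $i$.
\end{lemma}

\begin{proof}
By definition, $X_{i'}V_{N-\zeta_{i'}-1}\subset O_{N-1}$ for every positive $i'$. So by Lemma \ref{lem:basis}(1), we need only consider $X_iv_w$ with $w$ ordered of degree $N-\zeta_i$. If the word $(i,w)$ is ordered, then $X_iv_w\in W$.

Otherwise $w=(i',w')$ with $i'\leq i$. By our choice of order, $i'$ is positive too. Hence $[X_i,X_{i'}]v_{w'}\in O_{N-1}$ by Corollary \ref{cor:comm} and \eqref{eq:pregraded}. If $i'=i$, then $i$ is odd and $X_iv_w=\frac12[X_i,X_i]v_{w'}\in O_{N-1}$. If $i'<i$, then
\[
X_iv_w\equiv\pm X_{i'}v_{(i,w')}\pmod{O_{N-1}}.
\]
By Lemma \ref{lem:basis}(2), the right-hand side is congruent modulo $O_{N-1}$ either to $0$ or to $\pm X_{i'}v_u$, where $u$ is the ordered rearrangement of $(i,w')$. The word $(i',u)$ is ordered, because $(i',w')$ is ordered and $i'<i$. So $X_{i'}v_u\in W$.
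\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ be a vertex superalgebra, $H$ a Hamiltonian operator with real eigenvalues, and $g$ a diagonalizable automorphism that commutes with $H$ and has its eigenvalues on the unit circle. Assume that $V$ is pregraded and freely generated by homogeneous vectors $e_\alpha$, $\alpha\in I$.
\begin{enumerate}
\item The ordered monomials in the $\tau(e_\alpha)$, $\alpha\in I_0$, form a basis of $\gH{\Zhu}V$. Those of degree at most $\zeta$ span $\tau(V_\zeta\cap\gH{V})$.
\item The space $\gH{\Zhu}R=\tau(\gH{\fv})\simeq\gH{\fv}$ is a non-linear Lie superalgebra, whose bracket is the right-hand side of \eqref{eq:rel} written in this basis, and $\gH{\Zhu}V\simeq U(\gH{\Zhu}R)$. In particular, the relations \eqref{eq:rel} for $a,b\in\gH{\fv}$ are defining relations of $\gH{\Zhu}V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemmas \ref{lem:generators} and \ref{lem:order} give $O_N\subset W+O_{N-1}$ for all $N\geq0$. Hence $O=W$.

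An ordered word that does not begin with a positive index contains none. So it has the form $w=((0,\alpha_1),\dots,(0,\alpha_t))$ with all $\alpha_j\in I_0$, and by \eqref{eq:star},
\[
v_w=e_{\alpha_1}*(e_{\alpha_2}*(\cdots*(e_{\alpha_t}*\vac)\cdots))\in\gH{V},
\qquad \tau(v_w)=\tau(e_{\alpha_1})\cdots\tau(e_{\alpha_t}).
\]
Let $B\subset\gH{V}$ be the span of these basis vectors. Then $V=W\oplus B=O\oplus B$, so $\gH{V}=\gH{J}\oplus B$ by Lemma \ref{lem:O}. This proves the first claim. The second follows because, by Lemma \ref{lem:basis}(1), the $B$-component of a vector of $V_\zeta$ involves only words of degree at most $\zeta$.

(2) For homogeneous $a\in\gH{V}$ we have $\partial a+\Delta_aa=a*_{-2}\vac\in\gH{J}$. Hence $\gH{\Zhu}R=\tau(\gH{\fv})$, and $\tau$ is injective on $\gH{\fv}$ by (1). For $\alpha,\beta\in I_0$, Proposition \ref{prop:algebra} and \eqref{eq:pregraded} give
\[
[\tau(e_\alpha),\tau(e_\beta)]\in\tau(V_{\zeta_\alpha+\zeta_\beta-1}\cap\gH{V}).
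\]
By (1), the hypotheses of Lemma \ref{lem:univ} therefore hold for $U=\gH{\Zhu}V$ and $u_\alpha=\tau(e_\alpha)$, $\alpha\in I_0$. That lemma gives the remaining assertions.
\end{proof}

\end{document}
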